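\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\oc}{{\bar c}}
\newcommand{\lft}{\lhd}

\title{Simultaneous Visibility Representations\\ with L-shapes in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A simultaneous visibility representation with L-shapes draws the common vertices of two plane $st$-graphs as disjoint L-shapes, so that vertical visibilities give one graph and horizontal visibilities give the other. Evans, Liotta and Montecchiani tested for such a representation in cubic time when the rotation of every L-shape is prescribed. They asked for a faster test, and for the complexity of the problem when the rotations are free. We answer both questions: (i) the problem can be solved in linear time, even if each vertex has an arbitrary list of allowed rotations. We also show that, if the planar embeddings are not given, the problem is (ii) solvable in cubic time for prescribed rotations and (iii) NP-complete for free rotations, already for series-parallel graphs.
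\end{abstract}

\section{Introduction}

A simultaneous drawing shows two graphs on a common vertex set in such a way that each of them remains readable. Most work on the subject represents vertices by points; see the survey~\cite{BKR}. Evans, Liotta and Montecchiani~\cite{ELM} proposed a model based on bar visibility representations~\cite{RT,TT}. Its input is a red plane $st$-graph $G_r$ on $V\cup\{s_r,t_r\}$ and a blue plane $st$-graph $G_b$ on $V\cup\{s_b,t_b\}$. Each vertex of $V$ becomes an L-shape, the L-shapes are disjoint, red edges are upward visibilities between horizontal bars, and blue edges are rightward visibilities between vertical bars. If the rotations of the shapes are given by $\Phi:V\to\mathcal H=\{\llcorner,\lrcorner,\ulcorner,\urcorner\}$, the drawing is called a \emph{$\Phi$-LSVR}.

The main theorem of~\cite{ELM} is an $O(n^3)$-time test for a given $\Phi$, where $n=|V|$, followed by a linear-time drawing algorithm.\footnote{We quote the arXiv version. We recall that the journal version lowers the bound to $O(n^2)$, but were unable to check this. Theorem~\ref{th:main} improves on either bound.} That paper ends with three questions: whether the test can be made faster, how hard the problem is when $\Phi$ is not given, and how hard it is for undirected graphs. Chugg, Evans and Wong~\cite{CEW} proved that the undirected problem is NP-complete. To our knowledge the second question has remained open, and no subquadratic test has been given. We settle the first two questions with a single algorithm of optimal running time.

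\begin{theorem}\label{th:main}
Let $G_r$ and $G_b$ be plane $st$-graphs with $n$ common vertices $V$ and distinct poles, and let a list $\Lambda(v)\subseteq\mathcal H$ be given for each $v\in V$. In $O(n)$ time one can decide whether $\langle G_r,G_b\rangle$ has a $\Phi$-LSVR for some $\Phi$ with $\Phi(v)\in\Lambda(v)$ for all $v$, and construct one if it does.
\end{theorem}

Lists of size one give the problem of~\cite{ELM}, and full lists give free rotations. The theorem still assumes that the two embeddings are given. Our second result determines when this assumption can be dropped.

\begin{theorem}\label{th:variable}
Let $G_r$ and $G_b$ be as above, but given without embeddings.
\begin{enumerate}
\item[(a)] For a given $\Phi$, one can decide in $O(n^3)$ time whether some embeddings of $G_r$ and $G_b$ admit a $\Phi$-LSVR, and construct one if they do.
\item[(b)] Deciding whether this is the case for some $\Phi$ is NP-complete, even if both graphs are series-parallel.
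\end{enumerate}
\end{theorem}

The test of~\cite{ELM} routes every blue edge through the red dual and then compares the routes in pairs. We compute no routes. Instead, we characterize the feasible rotations by reachability conditions, which can be written as a 2-SAT formula of linear size.

Several ingredients come from earlier work. Streinu and Whitesides~\cite{SW} related each graph to the dual of the other in the case of rectangles. Our condition \textbf{c1}, and the placement of corners by a dual numbering perturbed by a primal one, are taken from~\cite{ELM}. Chaplick et al.~\cite{CGGKL} used SPQR-trees and 2-SAT for a different problem on visibility representations of $st$-graphs. Encoding truth values by the vertical order of paths is an idea of~\cite{CEW}.

Section~\ref{se:prelim} fixes the notation. Section~\ref{se:char} gives the characterization, from which Section~\ref{se:test} derives Theorem~\ref{th:main}. Section~\ref{se:var} proves Theorem~\ref{th:variable}, and Section~\ref{se:final} lists open problems.

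\section{Preliminaries}\label{se:prelim}

An \emph{$st$-graph} is an acyclic digraph with one source $s$ and one sink $t$, called its \emph{poles}. By an \emph{embedding} we mean a planar embedding with both poles on the outer face. A \emph{plane} $st$-graph comes with an embedding. The input graphs are simple, and may or may not contain the edge $(s,t)$.

We use the following standard facts~\cite{DETT,TT}. Every inner face $f$ is bounded by two directed paths from a vertex $s(f)$ to a vertex $t(f)$. The outer face is split into a left and a right outer face, each bounded by one directed path from $s(f)=s$ to $t(f)=t$. Every edge or non-pole vertex $o$ has a face $o^-$ on its left and a face $o^+$ on its right. The \emph{dual} has an edge $(e^-,e^+)$ for each edge $e$, and is again a plane $st$-graph, possibly with parallel edges. The edges entering a non-pole vertex $v$, taken from left to right, give a dual path from $v^-$ to $v^+$, and so do the edges leaving $v$.

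We write $u<v$ if $u\neq v$ and there is a directed path from $u$ to $v$, and $f\preceq g$ if there is a directed dual path, possibly trivial, from $f$ to $g$. We write $u\lft v$, and say that $u$ is \emph{left of} $v$, if $u^+\preceq v^-$.

\begin{lemma}[\cite{TT,DETT}]\label{le:four}
For distinct non-pole vertices $u,v$, exactly one of $u<v$, $v<u$, $u\lft v$, $v\lft u$ holds. For a face $f$ and a non-pole vertex $v$, exactly one of $t(f)\le v$, $v\le s(f)$, $f\preceq v^-$, $v^+\preceq f$ holds.
\end{lemma}

The second statement follows from the first by inserting a path $s(f),u,t(f)$ in $f$. Subdividing edges extends the first statement to pairs of edges.

\begin{lemma}[\cite{Kameda,DTT}]\label{le:orders}
In linear time one can compute two topological orderings of a plane $st$-graph such that $u<v$ if and only if $u$ precedes $v$ in both. If $u\lft v$, then $u$ precedes $v$ in the first ordering and follows it in the second.
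\end{lemma}

Applied to the dual, this lets us test $f\preceq g$ in constant time.

\smallskip
A \emph{bar drawing} of a plane $st$-graph maps the vertices to disjoint closed horizontal segments of positive length, called \emph{bars}. It maps each edge $(u,v)$ to a vertical segment that goes up from an interior point of the bar of $u$ to an interior point of the bar of $v$ and meets no other bar. The edges entering and leaving each bar appear in the left-to-right order of the embedding.

A \emph{weak $\Phi$-LSVR} consists of a bar drawing of $G_r$ and a bar drawing of $G_b$ with the axes exchanged, subject to three requirements. The two bars of each $v\in V$ share an end-point, the \emph{corner} $(x_v,y_v)$, and form an L-shape with rotation $\Phi(v)$. The L-shapes are pairwise disjoint. The bars of $s_r,t_r,s_b,t_b$ lie below, above, to the left of and to the right of all L-shapes, respectively. Since exchanging the axes is a reflection, we store $G_b$ mirrored, so that ``left'' in $G_b$ means ``below'' in the drawing.

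The drawing is a \emph{$\Phi$-LSVR} if, in addition, there is an $\epsilon>0$ with the following property. Every edge can be thickened to a strip of width $\epsilon$ that joins its two bars and meets no other bar, and no such strip joins two non-adjacent vertices of the same graph. As in~\cite{ELM}, whose drawing algorithm depends on this convention, gaps narrower than $\epsilon$ are not visibilities.

For a color $c\in\{r,b\}$, let $\oc$ be the other color. A subscript $c$ refers to $G_c$. We encode $\Phi(v)$ by two signs $(\sigma_r(v),\sigma_b(v))$:
\[
\llcorner=(-,-),\qquad \lrcorner=(+,-),\qquad \ulcorner=(-,+),\qquad \urcorner=(+,+).
\]
Thus $\sigma_r(v)=-$ if the corner is the left end of the horizontal bar, and $\sigma_b(v)=-$ if it is the lower end of the vertical bar. The \emph{corner faces} of $v$ are $f_c(v)=v_c^{\sigma_c(v)}$ for $c=r,b$.

The setting has the symmetries of a square. Exchanging the axes exchanges the colors. Reflecting in a vertical line reverses the blue edges and the red dual, and flips $\sigma_r$. Reflecting in a horizontal line does the same with the colors exchanged.

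\section{Characterization}\label{se:char}

\begin{definition}\label{de:adm}
The function $\Phi$ is \emph{admissible} if the following hold for both colors $c$ and all $u,v\in V$.
\begin{itemize}
\item[\textbf{c1.}] If $u<_c v$, then $f_\oc(u)\preceq f_\oc(v)$.
\item[\textbf{c2.}] Let $f=f_c(u)$. If $t(f)\in V$, then $u_\oc^+\preceq f_\oc(t(f))$. If $s(f)\in V$, then $f_\oc(s(f))\preceq u_\oc^-$.
\item[\textbf{c3.}] Let $u<_r v$ and $\Phi(u)=\Phi(v)$. If this rotation is $\llcorner$ or $\urcorner$, then $v\not<_b u$. If it is $\lrcorner$ or $\ulcorner$, then $u\not<_b v$.
\item[\textbf{c4.}] If $u<_c v$ and $v\lft_\oc u$, then $\sigma_c(u)\ne\sigma_c(v)$.
\end{itemize}
It is \emph{locally admissible} if \textbf{c1} and \textbf{c2} hold, and \textbf{c3} and \textbf{c4} hold for all pairs with $f_r(u)=f_r(v)$ and $f_b(u)=f_b(v)$.
\end{definition}

Each condition is invariant under the symmetries above. Informally, \textbf{c2} says that a bar does not pierce the boundary of the face in which it starts, \textbf{c3} concerns shapes that must be nested, and \textbf{c4} concerns shapes that must hook into each other. It suffices to check \textbf{c1} on edges, since a directed path between two vertices of $V$ contains no pole.

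\begin{theorem}\label{th:char}
For plane $st$-graphs $G_r,G_b$ and $\Phi:V\to\mathcal H$, the following are equivalent: (i) there is a $\Phi$-LSVR; (ii) there is a weak $\Phi$-LSVR; (iii) $\Phi$ is admissible; (iv) $\Phi$ is locally admissible. If they hold, a $\Phi$-LSVR can be computed in $O(n)$ time.
\end{theorem}

The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are trivial. We prove (ii)$\Rightarrow$(iii) first.

Fix a weak $\Phi$-LSVR. After a small perturbation, no two parallel segments (bars or edges) are collinear. The blue bars and edges form a planar drawing of $G_b$. The points just beyond the lower and the upper end of the vertical bar of $v\in V$ lie in the faces $v_b^-$ and $v_b^+$, respectively. The horizontal bar of $v$ meets the blue drawing only at the corner, so the rest of this bar lies in $f_b(v)$. An upward segment that avoids the vertical bars crosses each blue edge $e$ from $e^-$ to $e^+$, and hence follows a directed path of the blue dual. Applying this to the red edges, and using symmetry, gives \textbf{c1}.

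\begin{lemma}\label{le:over}
Let $u,v\in V$ be distinct. Then $u_b^+\preceq f_b(v)$ in each of these cases:
\begin{enumerate}
\item[(1)] the horizontal bar of $v$ meets the line $x=x_u$ above the corner of $u$;
\item[(2)] $u<_r v$, $\sigma_r(u)=-$ and $x_v<x_u$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1) the meeting point is above the whole vertical bar of $u$, because the shapes are disjoint. The segment from the upper end of that bar to the meeting point leads from $u_b^+$ to $f_b(v)$.

In case (2) take a red path from $u$ to $v$. Its first edge is to the right of the line $x=x_u$, and the corner of $v$ is to the left. No red edge lies on the line, so the line meets the bar of some $w$ with $u<_r w\le_r v$. By (1) and \textbf{c1}, $u_b^+\preceq f_b(w)\preceq f_b(v)$.\qed
\end{proof}

\begin{lemma}\label{le:nec}
If a weak $\Phi$-LSVR exists, then $\Phi$ is admissible.
\end{lemma}
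\begin{proof}
We have shown \textbf{c1}. By symmetry, one case of each other condition suffices.

For \textbf{c2}, let $f=f_r(u)$ and $t(f)\in V$. Then $f$ is an inner face. The upward ray from the corner of $u$ starts in $f$, so it first meets the red drawing in the bar of a vertex $w$ on the boundary of $f$. We have $w\le_r t(f)$ and $w\ne s_r$, so $w\in V$. Lemma~\ref{le:over}(1) and \textbf{c1} give $u_b^+\preceq f_b(w)\preceq f_b(t(f))$.

For \textbf{c3}, suppose that $\Phi(u)=\Phi(v)=\llcorner$, $u<_r v$ and $v<_b u$. Then $x_v<x_u$, and Lemma~\ref{le:over}(2) gives $u_b^+\preceq v_b^-$. So $u\lft_b v$, contrary to Lemma~\ref{le:four}.

For \textbf{c4}, suppose that $u<_r v$, $v\lft_b u$ and $\sigma_r(u)=\sigma_r(v)=-$. Reflecting in a horizontal line and exchanging the names $u,v$ preserves these assumptions, so we may assume $x_v<x_u$. Lemma~\ref{le:over}(2) gives $u_b^+\preceq f_b(v)\preceq v_b^+\preceq u_b^-$, which is impossible because the dual is acyclic.\qed
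\end{proof}

For (iv)$\Rightarrow$(i), let $\Phi$ be locally admissible. The following algorithm takes $O(n)$ time. It is a variant of the one in~\cite{ELM}, in which the choice of the two orderings in Step~2 matters.

\begin{description}
\item[Step 1:] Number the red faces $0,\dots,p$ by a bijection $X$, and the blue faces $0,\dots,q$ by a bijection $Y$, in topological order of the duals.
\item[Step 2:] Use Lemma~\ref{le:orders} to find topological orderings $n_b,n_r:V\to\{1,\dots,n\}$ for $G_b$ and $G_r$ such that $u\lft_b v$ implies $n_b(u)<n_b(v)$, while $u\lft_r v$ implies $n_r(u)>n_r(v)$.
\item[Step 3:] With $\delta=1/(4n+4)$, put the corner of $v$ at
\[
x_v=X(f_r(v))+\delta\, n_b(v),\qquad y_v=Y(f_b(v))+\delta\, n_r(v).
\]
\item[Step 4:] Let the horizontal bar of $v$ span $[x_v,X(v_r^+)]$ if $\sigma_r(v)=-$, and $[X(v_r^-)+\frac14,x_v]$ otherwise. Let its vertical bar span $[y_v,Y(v_b^+)]$ if $\sigma_b(v)=-$, and $[Y(v_b^-)+\frac14,y_v]$ otherwise. Draw $s_r,t_r$ over $[0,p]$ at $y=-1$ and $y=q+1$. Draw $s_b,t_b$ over $[0,q]$ at $x=-1$ and $x=p+1$.
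\item[Step 5:] Draw each red edge $e$ at $x=X(e^-)+\frac58$, and each blue edge $e$ at $y=Y(e^-)+\frac58$.
\end{description}

By \textbf{c1} and Step~2, heights increase along red edges and abscissae increase along blue edges.

\begin{lemma}\label{le:vis}
The algorithm produces bar drawings of $G_r$ and $G_b$ that satisfy the visibility requirement with $\epsilon=\frac12$.
\end{lemma}
\begin{proof}
We treat $G_r$. For an integer $0\le k<p$, say that an edge or a vertex $o\in V$ \emph{spans} $k$ if $X(o^-)\le k<X(o^+)$. Exactly one edge leaving $s_r$ spans $k$. A vertex of $V$ has exactly one incoming and one outgoing edge that span $k$ if it spans $k$ itself, and none otherwise. As $G_r$ is acyclic, the objects that span $k$ form one directed path from $s_r$ to $t_r$.

The slab $k+\frac14<x<k+1$ meets no vertical bar. The horizontal bars that meet it are exactly those of this path; they cross it completely, in the order of the path. Every edge $e$ spans $X(e^-)$, so it can be thickened to width $\frac12$ inside its slab. Conversely, every strip of width $\frac12$ between two horizontal bars overlaps one of the slabs. If it meets no other bar, it therefore joins adjacent vertices. Finally, $X(e^-)$ increases from left to right along the edges entering or leaving a vertex, so the embedding is preserved.\qed
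\end{proof}

\begin{lemma}\label{le:disjoint}
The L-shapes produced by the algorithm are pairwise disjoint.
\end{lemma}
\begin{proof}
Distinct corners differ in both coordinates. So suppose that the vertical bar of $u$ meets the horizontal bar of $v\ne u$. Let $f=f_r(u)$. We have $X(f)<x_u<X(f)+\frac14$, so Step~4 shows that either $X(v_r^-)<X(f)<X(v_r^+)$ or $f=f_r(v)$.

In the first case Lemma~\ref{le:four} gives $t(f)\le_r v$ or $v\le_r s(f)$. If $t(f)\le_r v$, then \textbf{c2} and \textbf{c1} give $u_b^+\preceq f_b(t(f))\preceq f_b(v)$, so $y_v>Y(u_b^+)$. Also $u<_r v$, so $y_v>y_u$. Thus $y_v$ is above the vertical bar of $u$. If $v\le_r s(f)$, we get in the same way $y_v<Y(u_b^-)+\frac14$ and $y_v<y_u$, so $y_v$ is below that bar. Both are contradictions, and hence $f_r(u)=f_r(v)$. Exchanging the colors and the roles of $u$ and $v$ gives $f_b(u)=f_b(v)$.

It remains to show that any two vertices $u,v$ with the same corner faces have disjoint shapes. If $\sigma_c(u)=\sigma_c(v)$, they lie on the same boundary path of their corner face in $G_c$, and so are comparable in $G_c$. If $\sigma_c(u)=+$ and $\sigma_c(v)=-$, then $u\lft_c v$. There are three cases.

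\emph{Both signs agree.} The vertices are comparable in both graphs. By \textbf{c3}, the corner of one lies in the open quadrant spanned by the bars of the other. Its whole shape then lies in that open quadrant.

\emph{Exactly one sign agrees.} Say $\sigma_b(u)=\sigma_b(v)$, $\sigma_r(u)=+$ and $\sigma_r(v)=-$; the other color is treated alike. Then $u\lft_r v$, so \textbf{c4} excludes $v<_b u$. Hence $u<_b v$ and $x_u<x_v$. The shape of $u$ lies in $x\le x_u$ and that of $v$ in $x\ge x_v$.

\emph{No sign agrees.} Say $\sigma_r(u)=+$ and $\sigma_r(v)=-$. If $\sigma_b(u)=+$, then $u\lft_b v$. Step~2 gives $x_u<x_v$, and we conclude as before. If $\sigma_b(u)=-$, we use $u\lft_r v$ instead, for which Step~2 gives $y_v<y_u$. The shape of $v$ lies in $y\le y_v$ and that of $u$ in $y\ge y_u$.\qed
\end{proof}

Lemmas~\ref{le:nec}, \ref{le:vis} and~\ref{le:disjoint} prove Theorem~\ref{th:char}.

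\section{Testing Algorithm}\label{se:test}

We regard the $2n$ signs $\sigma_c(v)$ as Boolean variables. Forbidding one combination of values of two signs is a clause with two literals. The difficulty is that \textbf{c3} and \textbf{c4} involve four signs at a time and may concern quadratically many pairs.

\begin{lemma}\label{le:formula}
In $O(n)$ time one can construct a 2-CNF formula in the signs that is satisfied exactly by the admissible functions $\Phi$.
\end{lemma}
\begin{proof}
Every clause below will hold for all admissible functions, and together the clauses will imply local admissibility. By Theorem~\ref{th:char} this is enough.

{\bf Phase 1.} Condition \textbf{c1} for an edge $(u,v)$ of color $c$ with $u,v\in V$ depends only on $\sigma_\oc(u)$ and $\sigma_\oc(v)$. We forbid the combinations that violate it. For \textbf{c2}, fix $u$, $c$ and a value of $\sigma_c(u)$. This determines $f$, and each half of \textbf{c2} then depends on one further sign, namely $\sigma_\oc(t(f))$ or $\sigma_\oc(s(f))$. Again we forbid the violating combinations. This gives $O(n)$ clauses, each found in constant time by Lemma~\ref{le:orders}.

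From now on we may assume \textbf{c1}. It has the following consequence:
\begin{equation}\label{eq:prefix}
\text{if } w\le_c w',\ \ w_\oc^-=(w')_\oc^-\ \text{ and }\ \sigma_\oc(w')=-,\quad\text{then }\sigma_\oc(w)=-.
\end{equation}
For a red face $f$, a blue face $g$ and signs $\alpha,\beta$, let
\[
S(f,g,\alpha,\beta)=\{v\in V: v_r^\alpha=f,\ v_b^\beta=g\}.
\]
Each vertex belongs to four of these sets. Each set lies on a boundary path of $f$ and on a boundary path of $g$, so it is totally ordered by both $<_r$ and $<_b$. Radix sort lists all nonempty sets in both orders in $O(n)$ time.

{\bf Phase 2.} We enforce \textbf{c3} for pairs with the same corner faces $f,g$. We describe the rotation $\llcorner$; the other three are obtained by reflection. Let $S=S(f,g,-,-)$. For $u\in S$, let $m(u)$ be the $<_r$-least vertex $w\in S$ with $u<_r w$ and $w<_b u$. If it exists, we forbid
\[
\sigma_r(u)=-\ \text{ together with }\ \sigma_b(m(u))=-.
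\]
If both values occur, then (\ref{eq:prefix}) gives $\sigma_r(m(u))=-$ and $\sigma_b(u)=-$, so $u$ and $m(u)$ violate \textbf{c3}. The clause is therefore necessary. Conversely, suppose that $u,w\in S$ both have rotation $\llcorner$, with $u<_r w$ and $w<_b u$. Then $m(u)$ exists and $m(u)\le_r w$. By (\ref{eq:prefix}), $\sigma_b(m(u))=-$, so the clause of $u$ is violated.

To compute $m$, store $S$ in a doubly linked list sorted by $<_r$, and delete its elements in decreasing order of $<_b$. Just before $u$ is deleted, its successor in the list is $m(u)$. This takes $O(|S|)$ time.

{\bf Phase 3.} We enforce \textbf{c4} for pairs with the same corner faces $f,g$. Up to symmetry, a violation has $u<_b v$, $v\lft_r u$ and $\sigma_b(u)=\sigma_b(v)=-$. From $f\preceq v_r^+\preceq u_r^-\preceq f$ we get $u\in S=S(f,g,-,-)$ and $v\in S'=S(f,g,+,-)$. For $v\in S'$, let $m'(v)$ be the $<_r$-least vertex $w\in S$ with $w<_b v$. If it exists, we forbid
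\[
\sigma_b(m'(v))=-\ \text{ together with }\ \sigma_b(v)=-.
\]
This clause is an instance of \textbf{c4}, since $v\lft_r m'(v)$. Conversely, if $u,v$ are a violation as above, then $m'(v)\le_r u$. By (\ref{eq:prefix}), $\sigma_b(m'(v))=-$, so the clause of $v$ is violated.

The set $S\cup S'$ lies on one boundary path of $g$. We scan it in the order $<_b$ and maintain the $<_r$-least element of $S$ seen so far. This computes $m'$ in $O(|S|+|S'|)$ time.

Phases 2 and 3 use each set a bounded number of times, so the total time is $O(n)$.\qed
\end{proof}

To prove Theorem~\ref{th:main}, add one clause for each $v$ and each rotation outside $\Lambda(v)$, forbidding that combination of $\sigma_r(v)$ and $\sigma_b(v)$. Solve the formula in linear time~\cite{APT}. If it is satisfiable, draw the representation by Theorem~\ref{th:char}.

\section{Representations without Given Embeddings}\label{se:var}

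\subsection{Prescribed Rotations}

In each graph $G_c$, replace every $v\in V$ by an edge, also called $v$, whose tail receives the incoming edges of $v$ and whose head emits the outgoing ones. This preserves the embeddings, the faces and the relations $<$, $\preceq$ and $\lft$.

We use the SPQR-tree of the resulting $st$-graph~\cite{DT}, in the form given in~\cite{CGGKL}. It is a rooted tree of linear size whose leaves are the edges. Each node $\mu$ represents an $st$-subgraph $G_\mu$. For an inner node, $G_\mu$ arises from an $st$-graph, the \emph{skeleton} of $\mu$, by replacing each edge with the graph of a child; we identify the child with that edge. The skeleton is a path (S-node), a bundle of parallel edges (P-node), or a graph with exactly two embeddings, which are mirror images (R-node). The embeddings of the whole graph correspond to independent choices of an order of the children of each P-node and an embedding of each R-node.

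For a P-node $\mu$ of color $c$, define a digraph $W_\mu$ on its children. It has an arc $(i,l)$, with $i\ne l$, if some $u\in V$ in $G_i$ and $v\in V$ in $G_l$ satisfy $u<_\oc v$. Call a pair of embeddings \emph{tight} if, for every arc $(i,l)$ of every $W_\mu$, there is no child $j$ with $l\lft j\lft i$. In other words, $i$ precedes $l$ or immediately follows it. Condition \textbf{c1} implies tightness: it gives $u_c^-\preceq v_c^+$, whereas $l\lft j\lft i$ would give $v_c^+\preceq j^-\prec j^+\preceq u_c^-$.

A \emph{basic statement} says that an R-node has a specified embedding, or that a specified child of a P-node is first, or that it is last, or that $i\lft l$ for an arc $(i,l)$ of some $W_\mu$. A \emph{term} is a conjunction of basic statements, or a Boolean constant.

\begin{lemma}\label{le:terms}
Let $u,v\in V$ be distinct, and either comparable in $G_c$ or such that $u<_\oc v$. On tight embeddings, the relation $u_c^\alpha\preceq v_c^\beta$ is equivalent to a conjunction of at most three disjunctions of two terms. If $(\alpha,\beta)\ne(-,+)$, it is equivalent to one term. These expressions can be found in $O(n)$ time.
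\end{lemma}
\begin{proof}
Let $\mu$ be the lowest common ancestor of $u$ and $v$, and let $i$ and $l$ be the children of $\mu$ that contain them. The faces of the skeleton of $\mu$ correspond to faces of $G_c$, and $\preceq$ restricted to them is reachability in the dual of the skeleton. Consider the statements
\begin{align*}
A&:\ \alpha=- \text{ and $u$ is on the leftmost path of $G_i$},\\
B&:\ \beta=+ \text{ and $v$ is on the rightmost path of $G_l$}.
\end{align*}
Both are terms. Indeed, $u$ is on the leftmost path of $G_i$ exactly if every node below $i$ on the tree path to $u$ is on the leftmost path of its parent's skeleton, and similarly for $v$.

If $A$ holds, then $u^\alpha=i^-$. Otherwise $u^\alpha$ is $i^+$ or an inner face of $G_i$. All inner faces of $G_i$ reach $i^+$, and a dual path can leave them only through $i^+$. The symmetric facts hold for $v$. So our relation is equivalent to $i^{\alpha'}\preceq l^{\beta'}$, where $\alpha'=-$ exactly if $A$ holds and $\beta'=+$ exactly if $B$ holds. For a fixed embedding of the skeleton, this is a monotone function of $A$ and $B$.

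Suppose that $i$ and $l$ lie on a common directed path, so that $\mu$ is an S-node or an R-node. Then $i^+\not\preceq l^-$, so the function is $A\vee B$ or one of the terms $A$, $B$, $A\wedge B$, false. For an S-node it is $A\vee B$. For an R-node the relation is the conjunction of $A\vee B$ and, for each embedding in which the function is a term $\tau$, the disjunction ``$\tau$, or $\mu$ has the other embedding''. If $(\alpha,\beta)\ne(-,+)$, one of $A,B$ is the constant false. In each embedding the function is then false or equal to the other one of $A,B$, so the relation is a term.

Otherwise $\mu$ is a P-node or an R-node, and $i\lft l$ or $l\lft i$. If $i\lft l$, the relation holds. If $l\lft i$, it holds exactly when $A$ and $B$ hold and $l^+=i^-$. At a P-node, $u$ and $v$ are incomparable in $G_c$, so $(i,l)\in W_\mu$; by tightness, $l\lft i$ then implies $l^+=i^-$. At an R-node, $i\lft l$ holds in exactly one of the two embeddings, and we can check whether $l^+=i^-$ in the other. In both cases $i\lft l$ is a basic statement, and the relation is $(i\lft l)\vee(A\wedge B)$ or just $i\lft l$. It is the latter if $(\alpha,\beta)\ne(-,+)$.

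The construction inspects only two tree paths and the skeletons on them, which takes $O(n)$ time.\qed
\end{proof}

A 2-CNF formula can describe a tournament on the children of a P-node, but it cannot force the tournament to be transitive. The next lemma shows that this does no harm.

\begin{lemma}\label{le:repair}
Let $T$ be a tournament and $W$ a loopless digraph on the same $k$ elements. Suppose that $T$ has no path $l\to j\to i$ with $(i,l)\in W$. In $O(k^3)$ time one can find a linear order of the elements such that:
\begin{enumerate}
\item[(1)] if $(i,l)\in W$, then $i$ precedes $l$ or immediately follows it;
\item[(2)] if $(i,l)\in W$ and $i\to l$ in $T$, then $i$ precedes $l$;
\item[(3)] a source of $T$ is first and a sink of $T$ is last.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$. For $k\le2$ take $T$ itself, so let $k\ge 3$. The hypothesis says that
\begin{equation}\label{eq:closed}
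j\to i\ \text{ implies }\ j\to l,\qquad\text{for } (i,l)\in W \text{ and } j\notin\{i,l\}.
\end{equation}
Call a set $M$ with $2\le|M|<k$ a \emph{module} if every $j\notin M$ has $j\to i$ for all $i\in M$ or for none. If $T$ has a source or a sink, the other elements form a module. If a directed cycle of $W$ misses some element, its elements form a module by (\ref{eq:closed}).

Suppose that we find a module $M$ in one of these ways. The hypothesis is inherited by the restrictions of $T$ and $W$ to $M$. It is also inherited by the digraphs obtained by contracting $M$, because a forbidden path lifts to one in $T$. Order both instances by induction, and substitute the order of $M$ for the contracted element. Properties (2) and (3) are preserved, and so is (1) for arcs with both ends or neither end in $M$.

Consider an arc $(i,l)$ with $i\notin M$ and $l\in M$, such that $i$ does not precede $M$. By (1) and (2) for the contracted instance, $i$ immediately follows $M$, and $j\to i$ for all $j\in M$. The hypothesis now excludes $l\to j$ for $j\in M$. So $l$ is the sink of $T[M]$ and is last in $M$, which gives (1). Arcs leaving $M$ are symmetric.

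In the remaining case $T$ has no source or sink, so (3) is void, and every cycle of $W$ is Hamiltonian. If $W$ is acyclic, take a topological order. Otherwise $W$ is a single Hamiltonian cycle, since a chord would close a shorter cycle. If $i\to l$ for an arc $(i,l)$ of this cycle, then applying (\ref{eq:closed}) along the cycle would make $i$ a source of $T$. So (2) is void as well, and listing the cycle backwards satisfies (1).

The recursion has $O(k)$ calls, each taking $O(k^2)$ time.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:variable}(a)]
We look for embeddings for which $\Phi$ is admissible. Condition \textbf{c3} does not depend on the embeddings, and we check it directly.

We first restate \textbf{c2}. For $u,v\in V$ comparable in $G_c$, let $K_c(u,v)$ be the relation $u_c^-\preceq v_c^-$ if $\sigma_c(u)=-$, and $v_c^+\preceq u_c^+$ if $\sigma_c(u)=+$. Let $u<_c v$, and apply Lemma~\ref{le:four} to $f=f_c(u)$ and $v$. Two of its four alternatives contradict $u<_c v$, so exactly one of $K_c(u,v)$ and $t(f)\le_c v$ holds. Likewise, exactly one of $K_c(v,u)$ and $u\le_c s(f_c(v))$ holds. Given \textbf{c1}, condition \textbf{c2} is therefore equivalent to requiring, for all $u<_c v$ in $V$,
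\[
\bigl(K_c(u,v)\ \vee\ u_\oc^+\preceq f_\oc(v)\bigr)\ \wedge\ \bigl(K_c(v,u)\ \vee\ f_\oc(u)\preceq v_\oc^-\bigr).
\]
None of these four relations has the sign pattern $(-,+)$, so each is a term by Lemma~\ref{le:terms}. The same lemma applies to each instance of \textbf{c1}. Condition \textbf{c4} requires the term $u_\oc^+\preceq v_\oc^-$ whenever $u<_c v$, $\sigma_c(u)=\sigma_c(v)$, and $u,v$ are incomparable in $G_\oc$. So we must find tight embeddings that satisfy $O(n^2)$ disjunctions of two terms.

Introduce a variable for the embedding of each R-node. For each pair $i,j$ of children of a P-node, introduce a literal $z_{ij}$ meaning $i\lft j$, with $z_{ji}=\neg z_{ij}$. Express ``$i$ is first'' by $\bigwedge_j z_{ij}$ and ``$i$ is last'' by $\bigwedge_j z_{ji}$. Every term becomes a conjunction of $O(n)$ literals. Give each term a new variable that implies these literals, and write each disjunction as a clause on the new variables. For tightness, add $\neg z_{lj}\vee\neg z_{ji}$ for all $(i,l)\in W_\mu$ and all other children $j$ of $\mu$. The result is a 2-CNF formula that can be built and solved in $O(n^3)$ time.

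Embeddings for which $\Phi$ is admissible satisfy the formula. Conversely, a satisfying assignment gives an embedding of each R-node, and a tournament at each P-node $\mu$ that meets the hypothesis of Lemma~\ref{le:repair} with $W=W_\mu$. Replace each tournament by the order from that lemma, in $O(n^3)$ total time. By (1), the resulting embeddings are tight. By (2) and (3), every basic statement that was true remains true, and hence so does every term. So $\Phi$ is admissible, and Theorem~\ref{th:char} provides the drawing.\qed
\end{proof}

\subsection{Free Rotations}

\begin{proof}[of Theorem~\ref{th:variable}(b)]
The problem is in NP, since we can guess the embeddings and apply Theorem~\ref{th:main}. We reduce from 3-SAT with three distinct variables in each clause. Number the variables, all of which we assume to occur, and write each clause as $\ell_1\vee\ell_2\vee\ell_3$ in increasing order of variables.

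Each clause has a \emph{gadget} with ten vertices: $u$, $v$, and $p_h,p_h',q_h,q_h'$ for $h=1,2$. In $G_r$ the gadget consists of the edge $(v,t_r)$ and the three paths
\[
P_1=(s_r,p_1,p_1',v),\quad P_2=(s_r,q_1,q_1',p_2,p_2',u,v),\quad P_3=(s_r,q_2,q_2',v).
\]
The graph $G_b$ consists of one path $R(\ell)$ from $s_b$ to $t_b$ for each literal $\ell$. We build these paths by processing the clauses in order. For $h=1,2$, append $p_h,q_h$ to $R(\ell_h)$ and $p_h',q_h'$ to $R(\neg\ell_h)$. Append $u$ to $R(\ell_3)$ and $v$ to $R(\neg\ell_3)$. Both graphs are series-parallel. An embedding of $G_b$ is an order of the paths $R(\ell)$. An embedding of $G_r$ is an order of the gadgets together with an order of $P_1,P_2,P_3$ in each gadget.

Suppose that some $\Phi$ is admissible for some embeddings. Declare $\ell$ true if $R(\ell)$ is left of $R(\neg\ell)$, and suppose that all three literals of a clause are false. For $h=1,2$ we have $p_h'\lft_b p_h$ and $q_h'\lft_b q_h$. Condition \textbf{c1} for the red edges $(p_h,p_h')$ and $(q_h,q_h')$ then forces $\sigma_b(p_h)=\sigma_b(q_h)=-$. By \textbf{c4} for the blue edge $(p_h,q_h)$, the path $P_h$ is left of $P_{h+1}$. So $P_2$ is in the middle, and both red faces of $u$ have sink $v$. Now \textbf{c2} and $v\lft_b u$ give $u_b^+\preceq f_b(v)\preceq v_b^+\preceq u_b^-$, a contradiction. Hence the formula is satisfied.

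Conversely, take a satisfying assignment. Order the blue paths by variable, with the true literal of each variable first, and order the gadgets by clause. Order the three paths of a gadget as
\[
\begin{array}{ll}
P_1,P_2,P_3&\quad\text{if $\ell_3$ is true},\\
P_2,P_1,P_3&\quad\text{if $\ell_3$ is false and $\ell_1$ is true},\\
P_1,P_3,P_2&\quad\text{otherwise, in which case $\ell_2$ is true}.
\end{array}
\]
Call a pair $w<_c w'$ in $V$ \emph{reversed} if $w\lft_\oc w'$ fails. A red pair whose vertices belong to different variables is not reversed, and neither is a blue pair whose vertices belong to different gadgets. So the reversed pairs are exactly the following edges:
\begin{itemize}
\item the red edges $(p_h,p_h')$ and $(q_h,q_h')$, when $\ell_h$ is false;
\item the blue edges $(p_h,q_h)$ and $(p_h',q_h')$, when $P_{h+1}$ is left of $P_h$, which happens only if $\ell_h$ is true;
\item the red edge $(u,v)$, when $\ell_3$ is false.
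\end{itemize}
These edges form a matching, and each of them, say $(w,w')$ of color $c$, has $w_\oc^-=(w')_\oc^+$. Set $\sigma_\oc(w)=-$ and $\sigma_\oc(w')=+$, and choose $\sigma_c(w)\neq\sigma_c(w')$. If $(u,v)$ is reversed, then $P_2$ is first or last in its gadget, and we make this choice so that $f_r(u)$ is outside the gadget. Choose all other signs arbitrarily.

Conditions \textbf{c1} and \textbf{c4} hold for reversed pairs by this choice, and trivially for all other pairs. Condition \textbf{c3} is void, because no two vertices of $V$ are comparable in both graphs. For \textbf{c2}, note that the source and the sink of every face are poles, except that the two red faces inside each gadget have sink $v$. Every vertex $w\neq u,v$ of the gadget has $w\lft_b v$, which gives $w_b^+\preceq f_b(v)$. The same holds for $u$ if $\ell_3$ is true, and otherwise $f_r(u)$ is neither of these two faces. So $\Phi$ is admissible, and Theorem~\ref{th:char} gives a $\Phi$-LSVR.\qed
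\end{proof}

\section{Final Remarks and Open Problems}\label{se:final}

For two planar $st$-graphs, the problem is solvable in linear time if the embeddings are given, is solvable in cubic time if the rotations are given, and is NP-complete if neither is given. Every $\Phi$-LSVR yields a simultaneous embedding with right-angle crossings and at most two bends per edge~\cite{ELM}. By Theorem~\ref{th:main}, this construction no longer needs the rotations to be supplied.

We do not know whether the bound in Theorem~\ref{th:variable}(a) can be made linear, or how hard the problem with free rotations is when just one embedding is given. Theorem~\ref{th:char} shows that weak visibility and visibility of a fixed thickness admit the same instances. It does not cover the stricter model in which every gap of positive width must be an edge. Finally, it would be interesting to know whether the T-shapes and $+$-shapes suggested in~\cite{ELM} admit a similar characterization.

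\end{document}
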